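\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Mah}{\mathcal M}

\title{On the monodromy of Tutte polynomials of matroids of small corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tutte polynomials, matroids, monodromy, heights, permutation groups}

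\begin{document}

\begin{abstract}
A conjecture of Bohn, Cameron and M\"uller predicts that the Tutte polynomial of a connected matroid of rank~$r$ has monodromy group~$\mathfrak S_r$. Goodall, Jouve and Sereni verified it for some explicit families, notably the cycles, which are the connected matroids of corank~$1$. We first prove that, for large~$r$, the group contains the alternating group for every connected matroid of corank at most~$r^{1/4}/(\log r)^{C}$, where~$C$ is an absolute constant. We then prove the conjecture for all but finitely many connected matroids with a given number of series classes. In particular it holds for all but finitely many $2$-connected graphs of any given cyclomatic number. We also settle it for all uniform matroids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Tutte polynomial gathers into a single invariant much of the enumerative information carried by a graph or a matroid, such as its numbers of colourings, flows and bases. For a matroid~$M=(E,\rr)$ it is given by
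\[
T_M(x,y)=\sum_{A\subseteq E}(x-1)^{\rr(E)-\rr(A)}(y-1)^{|A|-\rr(A)}.
\]
Throughout,~$n=|E|$ is the size of~$M$,~$r=\rr(E)$ its rank and~$m=n-r$ its \emph{corank}. For a graph,~$m$ is the cyclomatic number.

We are interested in the projection of the curve~$T_M=0$ to the $y$-line. For a field~$K$ of characteristic zero, let~$G_{K,y}(T_M)\leq\mathfrak S_r$ be the Galois group of~$T_M$ as a polynomial in~$x$ over~$K(y)$. When~$K=\C$ this is the monodromy group of the projection. By the irreducibility theorem of Merino, de Mier and Noy~\cite{MdMN}, the group is transitive if~$M$ is connected. Much more is expected~\cite[Conj.~9]{BCM}.

\begin{conjecture}[Bohn--Cameron--M\"uller]\label{conj}
If~$M$ is a connected matroid of rank~$r>0$, then~$G_{K,y}(T_M)=\mathfrak S_r$ for every field~$K$ of characteristic zero.
\end{conjecture}

Bohn, Cameron and M\"uller proved the analogue for the multivariate Tutte polynomial, and checked by computer the graphs with at most ten vertices. The closest earlier work is that of Goodall, Jouve and Sereni~\cite[\S4]{GJS}. They established the conjecture for cycles, for uniform matroids whose size is large in terms of their rank, and for cycles with one multiple edge under arithmetic conditions on the two parameters. Each of these proofs starts from a closed formula for~$T_M$. They also raised the question of primitivity and double transitivity for general connected matroids.

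Our main results replace the cycle by an arbitrary connected matroid of small corank, and require no formula. We prove the following.
\begin{itemize}
\item For large~$r$, the group~$G_{K,y}(T_M)$ contains~$\mathfrak A_r$ for \emph{every} connected matroid with $m\leq r^{1/4}/(\log r)^C$ (Theorem~\ref{th:alt}).
\item For each~$s$, Conjecture~\ref{conj} holds for all but finitely many connected matroids with at most~$s$ series classes (Theorem~\ref{th:series}). Hence it holds for all but finitely many $2$-connected graphs of a given cyclomatic number. The same is true of connected matroids of given corank representable over a given finite field.
\item In the whole range of the first statement, the conjecture holds under a balance condition on dependent sets (Theorem~\ref{th:balanced}). It also holds for every connected uniform matroid (Theorem~\ref{th:uniform}).
\end{itemize}
We do not prove the full conjecture. Apart from uniform matroids, we say nothing when the corank exceeds~$r^{1/4}$. For unbalanced matroids of small corank with an unbounded number of series classes, we do not exclude~$\mathfrak A_r$.

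The starting point is the identity satisfied by~$T_M$ on the hyperbola~$(x-1)(y-1)=1$. Beke \emph{et al.}~\cite{BCCP} derived Brylawski's relations from it, and it is the basis of the irreducibility criteria in~\cite[\S2]{GJS}. We combine it with the observation that in small corank the Tutte curve has many points whose $x$-coordinate is of small height. This brings in the theorems of Amoroso--David~\cite{AD99,AD00} and Bilu~\cite{Bilu}. We also borrow a determinant argument of Mignotte~\cite{Mig}. Diophantine geometry in tori has been applied before to multiple roots of sparse polynomials, in a different way, by Amoroso, Sombra and Zannier~\cite{ASZ}.

\medskip
In~\S\ref{sec:prelim} we collect the facts and the cited theorems that we need. In~\S\ref{sec:alt} we show that the group is doubly transitive and contains an element of small support, which yields~$\mathfrak A_r$. In~\S\ref{sec:series} we find a transposition when there are few series classes. Balanced and uniform matroids are treated in~\S\ref{sec:fam}.

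\section{The Tutte curve and points of small height}\label{sec:prelim}

For a polynomial~$f$, we write~$\|f\|_1$ for the sum of the absolute values of its coefficients. If~$f$ is univariate,~$\|f\|$ is its maximum modulus on the unit circle and~$\Mah(f)$ is its Mahler measure, so that~$\Mah(f)\leq\|f\|\leq\|f\|_1$. The absolute logarithmic Weil height is denoted by~$h$, and~$h(\alpha_1,\alpha_2)=h(\alpha_1)+h(\alpha_2)$.

\subsection{The Tutte curve}
From now on~$M$ is connected,~$r\geq2$ and~$T=T_M$. We use the following standard facts.
\begin{itemize}
\item[(T1)] $T\in\Z[x,y]$ is monic of degree~$r$ in~$x$ and monic of degree~$m$ in~$y$. Its coefficients are non-negative and their sum is the number of bases, so~$\|T\|_1\leq n^m$.
\item[(T2)] $T\big(x,\frac{x}{x-1}\big)=x^n/(x-1)^m$.
\item[(T3)] The monomials~$x$ and~$y$ have non-zero coefficients in~$T$~\cite{Crapo}, and~$T$ is irreducible in~$\C[x,y]$~\cite{MdMN}.
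\end{itemize}
The group~$G_{\C,y}(T)$ is a transitive normal subgroup of~$G_{\Q,y}(T)$. Up to relabelling the roots, it is contained in~$G_{K,y}(T)$ for every~$K$ of characteristic zero. So it suffices to prove our theorems for~$K=\C$.

Let~$\Sigma$ be the set of common zeros of~$T$ and of its partial derivative~$T_x$; we call them \emph{critical points}. The non-zero polynomial~$\disc_xT$ has degree at most~$2mr$, so~$|\Sigma|\leq2mr$. The $x$-coordinates of the critical points are the roots of
\[
R(x)=\res_y(T,T_x)\in\Z[x]\setminus\{0\}.
\]
A critical point is \emph{simple} if~$T_yT_{xx}$ does not vanish there. If a simple critical point shares its $y$-coordinate with no other point of~$\Sigma$, then the local monodromy around that value of~$y$ is a transposition.

\begin{lemma}\label{lem:indep}
Any two distinct roots~$x_1,x_2$ of~$T$ in an algebraic closure of~$\C(y)$ are multiplicatively independent.
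\end{lemma}

\begin{proof}
Let~$L=\C(y,x_1,x_2)$, and suppose that~$x_1^ax_2^b=1$ with~$(a,b)\neq(0,0)$. The degree $[L:\C(x_i)]=m[L:\C(y)]/r$ does not depend on~$i$, so~$|a|=|b|$. By~(T1) the functions~$x_1,y,x_2$ have the same poles, so~$a=-b$. Hence~$x_2=\omega x_1$ for a root of unity~$\omega$, and~$T(x,y)$ divides~$T(\omega x,y)$. Both are monic of degree~$m$ in~$y$, so they are equal. Comparing the coefficients of~$x$ gives~$\omega=1$, a contradiction.
\end{proof}

\subsection{Three results from the literature}
The first result is proved in~\cite{AD99} for points and in~\cite{AD00} for curves. See~\cite{AV} for an explicit version.

\begin{theorem}[Amoroso--David]\label{th:AD}
There are absolute constants~$c,\kappa>0$ with the following property. Let~$V\subsetneq\Gm^2$ be a subvariety, defined and irreducible over~$\Q$, that lies in no proper algebraic subgroup. If a non-zero polynomial over~$\Q$ of degree at most~$d$ vanishes on~$V$, then the points of~$V$ of height less than~$c\,d^{-1}(\log 3d)^{-\kappa}$ are not Zariski dense in~$V$.
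\end{theorem}

By counting dimensions, a Galois orbit of~$N$ points lies on a curve over~$\Q$ of degree at most~$2\sqrt N$. So if~$\alpha\in\Gm^2(\overline\Q)$ has degree at most~$N$ and multiplicatively independent coordinates, then
\begin{equation}\label{eq:lehmer}
h(\alpha)\gg N^{-1/2}(\log 3N)^{-\kappa}.
\end{equation}

\begin{theorem}[Bilu~\cite{Bilu}]\label{th:bilu}
Let~$(\alpha_\nu)$ be a sequence in~$\Gm^2(\overline\Q)$ with~$h(\alpha_\nu)\to0$, having only finitely many terms in each proper algebraic subgroup. Then the uniform probability measures on the Galois orbits of the~$\alpha_\nu$ converge weakly to the Haar probability measure on~$\{|z_1|=|z_2|=1\}$.
\end{theorem}

\begin{theorem}[Bochert, see~{\cite[Th.~15.1]{Wie}}]\label{th:bochert}
In a doubly transitive subgroup of~$\mathfrak S_r$ that does not contain~$\mathfrak A_r$, every non-identity element moves at least~$(r-2\sqrt r)/3$ points.
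\end{theorem}

\section{Matroids of small corank: the alternating group}\label{sec:alt}

This section is devoted to the following statement.

\begin{theorem}\label{th:alt}
There are absolute constants~$C$ and~$r_0$ such that the following holds. If~$M$ is a connected matroid of rank~$r\geq r_0$ and corank~$m\leq r^{1/4}/(\log r)^C$, then~$G_{K,y}(T_M)$ contains~$\mathfrak A_r$ for every field~$K$ of characteristic zero.
\end{theorem}

We take~$C=(\kappa+6)/4$, so that the hypothesis reads
\begin{equation}\label{eq:range}
r\geq m^4(\log r)^{\kappa+6}.
\end{equation}
In this section implied constants are absolute, and~$o(\cdot)$ refers to~$r\to\infty$, uniformly in~$M$ subject to~\eqref{eq:range}.

Let~$G=G_{\Q,y}(T)$ act on the indices of the roots~$x_1,\dots,x_r$. Fix an orbit~$\Delta$ of~$G$ on ordered pairs of distinct indices. By transitivity there is an integer~$k$ such that each index occurs exactly~$k$ times as a first coordinate in~$\Delta$, and exactly~$k$ times as a second coordinate. Set
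\[
f_i(X)=\prod_{j\colon(i,j)\in\Delta}(X-x_j),\qquad\text{so that}\qquad\prod_{i=1}^rf_i(X)=T(X,y)^k.
\]
We show in turn that~$k$ is large, that the~$f_i$ are small on the unit circle, and that this is compatible with~(T2) only if~$k=r-o(r)$.

\subsection{A lower bound for the subdegrees}

\begin{lemma}\label{lem:subdegree}
We have~$k\gg r/\big(m^2(\log r)^{\kappa+1}\big)$. In particular~$k\gg m^2(\log r)^5$.
\end{lemma}

\begin{proof}
For~$(i,j)\in\Delta$, the field~$\Q(y,x_i,x_j)$ has degree~$mk$ over each of~$\Q(x_i)$ and~$\Q(x_j)$. Hence~$P(x_i,x_j)=0$ for an irreducible polynomial~$P$ over~$\Q$ of total degree at most~$2mk$, and the same~$P$ serves for all pairs in~$\Delta$. By Lemma~\ref{lem:indep}, the curve~$V\subset\Gm^2$ defined by~$P$ lies in no proper algebraic subgroup.

Specialize~$y$ to a root of unity~$y_0$ with~$T(0,y_0)\neq0$, and extend the specialization to the roots. The polynomial~$T(X,y_0)$ is monic, its coefficients are algebraic integers, and all its conjugates have Mahler measure at most~$n^m$. So the heights of its roots add up to at most~$m\log n$. Averaging over~$\Delta$, we find a point of~$V$ of height at most~$2m(\log n)/r$.

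A given point arises from at most~$m$ values of~$y_0$. We thus obtain infinitely many such points, and with their conjugates they are dense in~$V$. Theorem~\ref{th:AD} gives
\[
\frac{2m\log n}{r}\geq\frac{c}{2mk\,(\log 6mk)^\kappa},
\]
from which the lemma follows.
\end{proof}

\subsection{Local monodromy and the size of the factors}

The first part of the next lemma follows the method of Mignotte~\cite{Mig}.

\begin{lemma}\label{lem:mignotte}
Let~$f\in\C[X]$ be monic of degree~$d\geq1$.
\begin{enumerate}
\item If~$\disc f\neq0$, then
\[
\lceil\sqrt d\,\rceil\log\|f\|\leq2d\log\Mah(f)+3d\log2d-\tfrac12\log|\disc f|.
\]
\item If~$f(\alpha)=0$, then~$\|f/(X-\alpha)\|\leq d(d+1)\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let~$|z|=1$,~$t=\lceil\sqrt d\,\rceil$ and~$N=d+t\leq2d$. Form the $N\times N$ matrix with rows~$(\alpha^l)_{0\leq l<N}$ for the roots~$\alpha$ of~$f$, and~$\big(\binom lj z^{l-j}\big)_{0\leq l<N}$ for~$0\leq j<t$. This is a confluent Vandermonde matrix, whose determinant has modulus~$|\disc f|^{1/2}|f(z)|^t$. The rows have Euclidean norms at most~$\sqrt N\max(1,|\alpha|)^N$ and~$N^{j+1/2}$ respectively. By Hadamard's inequality the determinant is at most~$\Mah(f)^NN^{(d+t^2)/2}$, and~$t^2\leq4d$.

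(2) Carry out the division starting from the leading term if~$|\alpha|\leq1$, and from the constant term otherwise. Each coefficient of the quotient is then seen to be at most~$\|f\|_1\leq(d+1)\|f\|$ in modulus.
\end{proof}

We now choose a small region of the $y$-plane. Put~$\delta=1/(m\log r)$ and~$U=\{\zeta\in\C\colon|\zeta|<2\}$. For~$\varphi\in[\pi/2,\pi]$ and~$\zeta\in U$, let
\[
w=e^{\mathrm i\varphi+\delta\zeta},\qquad y=\frac w{w-1}.
\]
For large~$r$ we have~$1/3\leq|y|\leq1$ and~$|y(\zeta)-y(\zeta')|\gg\delta|\zeta-\zeta'|$ on~$\overline U$. Letting~$\varphi$ move in steps of~$4\delta$ gives~$\gg1/\delta$ disjoint sets~$y(U)$. We fix~$\varphi$ so that~$y(U)$ contains only~$O(\delta mr)=o(r)$ zeros of~$\disc_xT$, counted with multiplicity.

View the~$x_j$ as algebraic functions of~$\zeta$, and let~$\Gamma\leq G$ be their monodromy group over~$U$. The local monodromy at a zero of~$\disc_xT$ of multiplicity~$\nu$ moves at most~$2\nu$ roots. Therefore
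\begin{equation}\label{eq:support}
\Gamma\text{ fixes all but $o(r)$ indices.}
\end{equation}
To give every~$x_j$ a value at every point of~$U$, we cut~$U$ along disjoint slits joining the zeros to the boundary and take one-sided limits on the slits. If~$\Gamma$ fixes~$i$, then it permutes the roots of~$f_i$, so the coefficients of~$f_i$ are holomorphic on all of~$U$. Finally,~(T2) becomes
\begin{equation}\label{eq:hyp}
\prod_{j=1}^r(w-x_j)=w^ry^m\qquad(\zeta\in U).
\end{equation}

\begin{lemma}\label{lem:small}
The function~$\Phi=\sum_i\log\|f_i\|$ has mean value~$o(\delta rk)$ on~$U$. Moreover $\Phi=o(\delta rk)$ uniformly for~$|\zeta|\leq1$.
\end{lemma}

\begin{proof}
The product~$D=\prod_i\disc f_i$ is non-zero, fixed by~$G$ and integral over~$\Z[y]$, so~$D\in\Z[y]$. We have~$|\disc f_i|\leq k^k\Mah(f_i)^{2k}$ and~$\prod_i\Mah(f_i)=\Mah(T(\cdot,y))^k$. Letting~$y\to\infty$ shows that~$\deg D\leq2mk^2$.

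Given~$a\in\C$, let~$\zeta'\in\overline U$ minimize~$|y(\zeta')-a|$. Then $|y(\zeta)-a|\geq\frac12|y(\zeta)-y(\zeta')|\gg\delta|\zeta-\zeta'|$, so the mean of~$\log|y-a|$ on~$U$ is at least~$-O(\log r)$. Since the leading coefficient of~$D$ is a non-zero integer, the mean of~$\log|D|$ is at least~$-O(mk^2\log r)$.

Now sum Lemma~\ref{lem:mignotte}(1) over the~$f_i$, using~$\Mah(T(\cdot,y))\leq n^m$ on~$U$. The mean of~$\Phi$ is $O\big((mk^2+rk)(\log r)/\sqrt k\big)$. As~$k\leq r$, its ratio to~$\delta rk$ is
\[
\ll\frac{m^2(\log r)^2}{\sqrt r}+\frac{m(\log r)^2}{\sqrt k},
\]
which is~$o(1)$ by~\eqref{eq:range} and Lemma~\ref{lem:subdegree}.

The~$f_i$ are monic, so each~$\log\|f_i\|$ is non-negative. The sum~$\Phi$ is invariant under monodromy, continuous on~$U$ and subharmonic outside a finite set. Hence it is subharmonic on~$U$, and the second assertion follows from the sub-mean value inequality.
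\end{proof}

By~\eqref{eq:hyp}, the product of the~$|w-x_j|$ is exponentially small when~$|w|<1$. The next lemma says that, at a suitable point, a single factor accounts for this.

\begin{lemma}\label{lem:oneroot}
There are a point~$\zeta_0$ with~$\re\zeta_0=-\frac12$ and~$|\im\zeta_0|\leq\frac12$, and an index~$j_0$, such that
\[
\sum_{j\neq j_0}\log|w-x_j|\geq-o(\delta r)\qquad\text{at }\zeta=\zeta_0.
\]
\end{lemma}

\begin{proof}
The polynomial~$B(w)=(w-1)^mT_x\big(w,\frac w{w-1}\big)$ has integer coefficients, and~$B(0)\neq0$ by~(T3). By Jensen's inequality,~$\log|B|$ has non-negative mean on the circle~$|w|=e^{-\delta/2}$. On this circle~$\log|B|\leq O(m\log r)$ by~(T1). The admissible points~$\zeta_0$ describe an arc of angle~$\delta$, so at one of them
\[
\log|B|\geq-O(m(\log r)/\delta)=-o(\delta r).
\]
The same lower bound then holds for~$\log|T_x(w,y)|$. Since~$T_x(w,y)=\sum_l\prod_{j\neq l}(w-x_j)$, we may take for~$j_0$ the index of the largest term.
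\end{proof}

\subsection{Double transitivity and conclusion}

We need one elementary fact about harmonic functions.

\begin{lemma}\label{lem:harmonic}
Let~$(v_\nu)$ be a sequence of harmonic functions on~$|\zeta|<1$. Suppose that $v_\nu(\zeta)\leq\max(0,-\re\zeta)+o(1)$ uniformly, and that~$v_\nu(\frac12)\to0$. Then~$v_\nu\to0$ uniformly on~$|\zeta|\leq\frac34$.
\end{lemma}

\begin{proof}
By Harnack's inequality the sequence is locally bounded, hence normal. Any limit is harmonic and has a local maximum equal to~$0$ at~$\frac12$, so it vanishes identically.
\end{proof}

\begin{proposition}\label{prop:2trans}
For large~$r$ the group~$G$ is doubly transitive.
\end{proposition}

\begin{proof}
If not, we may choose~$\Delta$ with~$k\leq r/2$. Define
\[
v_i(\zeta)=\frac{\log|f_i(w)|-k\log|w|}{\delta k}.
\]
Since~$|f_i(w)|\leq\|f_i\|\max(1,|w|)^k$ and~$\log|w|=\delta\re\zeta$, we have
\begin{equation}\label{eq:vi}
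v_i(\zeta)\leq\max(0,-\re\zeta)+\frac{\log\|f_i\|}{\delta k}.
\end{equation}
By~\eqref{eq:hyp},~$\sum_iv_i=m\delta^{-1}\log|y|=o(r)$. At~$\zeta=\frac12$, the positive terms of this sum contribute~$o(r)$ by~\eqref{eq:vi} and Lemma~\ref{lem:small}. Hence~$\sum_i|v_i(\frac12)|=o(r)$.

Combining this with~\eqref{eq:support}, Lemma~\ref{lem:small} and Markov's inequality, we find a set~$I$ of~$r-o(r)$ indices such that, uniformly for~$i\in I$:
\begin{itemize}
\item $\Gamma$ fixes~$i$;
\item $v_i(\frac12)=o(1)$;
\item the mean of~$\log\|f_i\|$ on~$U$ is~$o(\delta k)$.
\end{itemize}
Let~$i\in I$. Then~$\log\|f_i\|$ is non-negative and subharmonic on~$U$, so it is~$o(\delta k)$ on~$|\zeta|\leq1$. Also~$f_i(w)$ is holomorphic on~$U$ and has no zero by~\eqref{eq:hyp}, so~$v_i$ is harmonic. Lemma~\ref{lem:harmonic} now gives~$v_i(\zeta_0)=o(1)$, uniformly in~$i\in I$. Thus, for large~$r$,
\begin{equation}\label{eq:deficit}
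\log|f_i(w)|\leq-\delta k/3\qquad\text{at }\zeta=\zeta_0,\text{ for all }i\in I.
\end{equation}

We work at~$\zeta_0$ for the rest of the proof. Let~$g_i=f_i/(X-x_{j_0})$ for the~$k$ indices~$i$ with~$(i,j_0)\in\Delta$, and let~$g_i=f_i$ otherwise. By Lemma~\ref{lem:oneroot},
\[
\sum_i\log|g_i(w)|=k\sum_{j\neq j_0}\log|w-x_j|\geq-o(\delta rk).
\]
On the other hand, at least~$r/2-o(r)$ terms on the left are at most~$-\delta k/3$, by~\eqref{eq:deficit}. As~$|w|<1$, the remaining terms add up to at most~$\Phi+O(r\log r)=o(\delta rk)$, by Lemmas~\ref{lem:subdegree},~\ref{lem:mignotte}(2) and~\ref{lem:small}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
We first check that~$\Gamma$ is not trivial. If it were,~$u=\log|w-x_{j_0}|$ would be harmonic on~$U$. The roots have modulus at most~$n^m$, so~$u\leq O(m\log r)$ on~$U$. At~$\zeta=\frac12$, identity~\eqref{eq:hyp} and Lemma~\ref{lem:mignotte}(2) give
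\[
|w|^r|y|^m\leq|w-x_{j_0}|\cdot r(r+1)n^m|w|^{r-1},
\]
so~$u(\frac12)\geq-O(m\log r)$. By Harnack's inequality,~$u(\zeta_0)\geq-O(m\log r)=-o(\delta r)$. But~\eqref{eq:hyp} and Lemma~\ref{lem:oneroot} give~$u(\zeta_0)\leq-\delta r/2+o(\delta r)$, a contradiction.

By~\eqref{eq:support}, the group~$G$ therefore contains a non-identity element that moves~$o(r)$ points. Proposition~\ref{prop:2trans} and Theorem~\ref{th:bochert} show that~$G\supseteq\mathfrak A_r$ for large~$r$. The non-trivial normal subgroup~$G_{\C,y}(T)$ of~$G$ then contains~$\mathfrak A_r$ as well.
\end{proof}

\section{Matroids with few series classes: the symmetric group}\label{sec:series}

Recall that the series classes of~$M$ are the parallel classes of its dual. Subdividing an edge of a $2$-connected graph does not change their number.

\begin{theorem}\label{th:series}
For every~$s\geq1$ there is an integer~$n_0(s)$ such that Conjecture~\ref{conj} holds for every connected matroid with at most~$s$ series classes and at least~$n_0(s)$ elements.
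\end{theorem}

If~$M$ is representable over a finite field~$\F$, then so is its dual, which has rank~$m$ and hence fewer than~$|\F|^m$ parallel classes. Graphic matroids are binary, so we obtain the following.

\begin{corollary}
Fix~$m\geq1$ and a finite field~$\F$. Conjecture~\ref{conj} holds for all but finitely many connected $\F$-representable matroids of corank~$m$. In particular it holds for all but finitely many $2$-connected graphs of cyclomatic number~$m$, and so for all but finitely many subdivisions of any $2$-connected graph.
\end{corollary}

Since~$m\leq s$, Theorem~\ref{th:alt} applies for large~$n$, and it remains to find a transposition. We construct many simple critical points close to the hyperbola, and then show that they cannot all share their $y$-coordinate with another critical point. In this section~$s$ is fixed,~$n\to\infty$, and implied constants depend on~$s$. We put
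\[
\Lambda=6^s,\qquad\theta=\frac1{800\Lambda s}.
\]

\subsection{Critical points near the hyperbola}

We use the coordinate~$q=xy-x-y$, so that~$y=(x+q)/(x-1)$. Let~$\rr^*$ be the dual rank function. By duality,~$(x-1)^mT(x,y)=Z(q,x)$, where
\[
Z(q,x)=\sum_{A\subseteq E}(1+q)^{m-\rr^*(A)}(x-1)^{|A|}
=\sum_{J}(1+q)^{m-\rr^*(\bigcup J)}\prod_{F\in J}\big(x^{|F|}-1\big)
\]
and~$J$ runs over the sets of series classes. Hence~$\|Z\|_1\leq2^m3^s\leq\Lambda$, a bound independent of~$n$. As~$Z$ is monic in~$q$,
\begin{equation}\label{eq:qbound}
T(x,y)=0\ \text{ and }\ |x|\leq1\quad\Longrightarrow\quad|xy-x-y|\leq\Lambda.
\end{equation}
By~(T2) we can write
\begin{equation}\label{eq:Z}
Z(q,x)=x^n+q\,\beta(x)+q^2Z_2(q,x)
\end{equation}
with integer polynomials~$\beta$ and~$Z_2$. Since~$Z(q,0)=(-1)^mT(0,-q)$, fact~(T3) gives~$\beta(0)\neq0$.

\begin{lemma}\label{lem:special}
For large~$n$ there is a set~$\mathcal S$ of at least~$\theta n/40$ simple critical points, with distinct $x$-coordinates, such that
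\begin{enumerate}
\item every point of~$\mathcal S$ satisfies~$|x-1|\leq3\theta$,~$|x|^n\leq n^{-1/2}$ and~$0<|q|\leq n^{-1/2}$;
\item each value of~$y$ is taken by~$O(1)$ points of~$\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle~$|x|=n^{-1/n}$, the function~$\log|\beta|$ is at most~$\log\Lambda$ and has non-negative mean. So for some~$\eta\in(0,1)$ depending only on~$s$, the angles~$t\in[\theta,2\theta]$ with $|\beta(n^{-1/n}e^{\mathrm it})|\geq\eta$ form a set of measure at least~$\theta/2$. A maximal $(10/n)$-separated subset of this set has at least~$\theta n/40$ elements.

Let~$t$ be one of them. Put~$\xi=n^{-1/n}e^{\mathrm it}$ and~$x=\xi e^{\tau/n}$, where~$\tau$ ranges over a disc centred at~$0$ whose radius is large in terms of~$s$. The estimates below are uniform in~$t$ and~$\tau$. We have~$|x|^n=O(1/n)$, and in particular~$|x|^n\leq n^{-1/2}$. Therefore
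\[
|\beta'(x)|\leq\Lambda\max_{j\geq1}j|x|^{j-1}=O(n/\log n),
\]
and so~$\beta(x)=\beta(\xi)+o(1)$. By~\eqref{eq:Z} and Rouch\'e's theorem,~$Z(\cdot,x)$ has exactly one root~$q$ with~$|q|<\eta/(4\Lambda)$. This root is simple and holomorphic in~$\tau$, and it satisfies
\[
nq=\lambda e^\tau+o(1),\qquad\text{where }\lambda=-n\xi^n/\beta(\xi)\text{ and }1/\Lambda\leq|\lambda|\leq1/\eta.
\]
Put~$\mu=\xi/(\xi-1)$, so that~$|\mu|\asymp1$. Along this branch of the curve~$T_y\neq0$, and
\[
n(\xi-1)(y-\mu)=\lambda e^\tau-\mu\tau+o(1).
\]
The derivative of the main term is~$\mu(e^{\tau-\tau_0}-1)$, where~$\tau_0=\log(\mu/\lambda)$ is bounded and~$|\im\tau_0|\leq\pi$. By Cauchy's estimates and Rouch\'e's theorem,~$\mathrm dy/\mathrm d\tau$ has a simple zero with~$|\tau-\tau_0|<1$. This zero is a simple critical point satisfying~(1).

For distinct~$t$, the arguments of the resulting~$x$ differ by at least~$(10-2\pi-2)/n>1/n$. Also~$y=x/(x-1)+O(1/n)$, so~$y$ determines~$x$ up to~$O(1/n)$. This proves~(2).
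\end{proof}

\subsection{Separating the critical values}

We first rule out that many points of~$\mathcal S$ are tied to another point of their fibre by one fixed multiplicative relation.

\begin{lemma}\label{lem:fixedrel}
Fix positive integers~$a,b$. Only~$O_{a,b}(n/\log n)$ points~$(x,y)\in\mathcal S$ admit some~$x'\neq x$ with~$T(x',y)=0$ and~$(x')^b=x^a$.
\end{lemma}

\begin{proof}
Let~$W(X,X')$ be the resultant in~$y$ of~$(X-1)^mT(X,y)$ and~$(X'-1)^mT(X',y)$. Both have $\ell^1$-norm at most~$3^m\Lambda$, so~$\|W\|_1=O(1)$. A pair~$(x,x')$ as in the statement is a zero of~$W$. It is also a zero of an irreducible factor~$P\in\Z[X,X']$ of~$(X')^b-X^a$ that is monic in~$X'$ and different from~$X'-X$. So~$x$ is a root of
\[
S_P(X)=\prod_{X'\colon P(X,X')=0}W(X,X')\in\Z[X].
\]

We claim that~$S_P\neq0$. Otherwise, for an indeterminate~$X$, some root~$X'$ of~$P(X,\cdot)$ would be such that~$T(X,\cdot)$ and~$T(X',\cdot)$ have a common root~$y$. This~$y$ is transcendental over~$\C$ by~(T1). As~$X'\neq X$ and~$(X')^b=X^a$, this contradicts Lemma~\ref{lem:indep}.

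If~$|X|=1$ then~$|X'|=1$, so~$\|S_P\|\leq\|W\|_1^b$. The lowest non-zero coefficient of~$S_P$ is an integer. By Jensen's formula, the sum of~$\log(1/|x|)$ over the non-zero roots of~$S_P$ in the unit disc is therefore~$O_b(1)$. Each point of~$\mathcal S$ whose $x$-coordinate is a root contributes at least~$(\log n)/(2n)$, and there are at most~$b$ choices of~$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:series}]
Suppose that~$n$ is large and that~$G_{\C,y}(T)$ contains no transposition. Then every~$(x,y)\in\mathcal S$ has a \emph{partner}, that is, a number~$x'\neq x$ with~$(x',y)\in\Sigma$.

\smallskip
\emph{Step 1: discarding a few fibres.} By~(T1) we have~$\log\|R\|_1=O(\log n)$, and so
\[
\sum_{(x,y)\in\Sigma}h(x)\leq m\log\Mah(R)=O(\log n).
\]
Call a value of~$y$ \emph{bad} if more than~$\log n$ points of~$\Sigma$ lie over it, or if one of these points has~$x\in\{0,1\}$ or~$h(x)>(\log n)^2/n$. Since~$|\Sigma|\leq2sn$, there are~$O(n/\log n)$ bad values. They form a Galois-stable set. By Lemma~\ref{lem:special}(2), they account for~$O(n/\log n)$ points of~$\mathcal S$.

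\smallskip
\emph{Step 2: partners are multiplicatively dependent.} Let~$\mathcal O\subseteq\Sigma$ be a Galois orbit over~$\Q$ that meets~$\mathcal S$ and lies over values that are not bad. Choose~$(x,y)\in\mathcal O\cap\mathcal S$ and a partner~$x'$, and put~$L=\Q(x,x',y)$. The ratio
\[
\varrho(\mathcal O)=|\mathcal O\cap\mathcal S|/|\mathcal O|
\]
is the proportion of embeddings~$\sigma\colon L\to\C$ for which~$(\sigma x,\sigma y)\in\mathcal S$.

The point~$(x,x')\in\Gm^2$ has degree at most~$2sn\log n$ and height at most~$2(\log n)^2/n$. By~\eqref{eq:lehmer}, its coordinates are multiplicatively dependent once~$n$ is large. As~$0<|x|<1$, any relation involves~$x'$. So there is~$\gamma\in\Q$ such that
\[
|x'|_v=|x|_v^\gamma\qquad\text{at every place $v$ of $L$.}
\]

\smallskip
\emph{Step 3: orbits with~$\gamma\leq0$.} At every place, one of~$x,x'$ has absolute value at most~$1$. At a finite place this gives~$|y|_v\leq1$, since~$T$ is monic in~$y$. At an embedding~$\sigma$, it follows from~\eqref{eq:qbound} that
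\[
|\sigma y-1|\leq(\Lambda+1)\max\big(|\sigma x-1|^{-1},|\sigma x'-1|^{-1}\big).
\]
Hence~$h(y)\leq h(x-1)+h(x'-1)+O(1)=O(1)$. The non-zero number~$q=xy-x-y$ then has bounded height too. By Lemma~\ref{lem:special}(1),
\[
\tfrac12\varrho(\mathcal O)\log n\leq h(1/q)=O(1).
\]
So these orbits contain~$O(n/\log n)$ points of~$\mathcal S$ in total.

\smallskip
\emph{Step 4: orbits with~$\gamma>0$.} Suppose that~$(\sigma x,\sigma y)\in\mathcal S$. Then~$|\sigma x|<1$, hence~$|\sigma x'|<1$, and~\eqref{eq:qbound} gives
\[
|\sigma x'-1|\leq\frac{\Lambda+1}{|\sigma y-1|}=\frac{(\Lambda+1)|\sigma x-1|}{|1+\sigma q|}\leq6\Lambda\theta.
\]
Thus a proportion at least~$\varrho(\mathcal O)$ of the conjugates of~$(x,x')$ lie in the compact set
\[
\mathcal B=\{|z_1-1|\leq3\theta,\ |z_2-1|\leq6\Lambda\theta\},
\]
to which the Haar measure of Theorem~\ref{th:bilu} gives mass less than~$5\Lambda\theta^2$.

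By that theorem, there are~$\varepsilon>0$ and a finite set~$\mathcal F$ of non-trivial characters of~$\Gm^2$, depending only on~$s$, with the following property. If a point of height less than~$\varepsilon$ is killed by no character in~$\mathcal F$, then a proportion at most~$5\Lambda\theta^2$ of its conjugates lie in~$\mathcal B$. Indeed, otherwise we could let~$\varepsilon\to0$ and let~$\mathcal F$ exhaust the non-trivial characters, and obtain a sequence contradicting the theorem.

For large~$n$, the orbits for which~$(x,x')$ is killed by no character in~$\mathcal F$ therefore contain at most
\[
5\Lambda\theta^2\cdot2sn=\theta n/80
\]
points of~$\mathcal S$. For each of the remaining orbits,~$(x')^b=x^a$ for one of finitely many pairs~$(a,b)$. We may take~$a$ and~$b$ positive, because~$|x|$ and~$|x'|$ are both less than~$1$. All conjugates of~$(x,x',y)$ satisfy the same relation. So these orbits contain~$O(n/\log n)$ points of~$\mathcal S$, by Lemma~\ref{lem:fixedrel}.

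\smallskip
Adding up, we get~$\theta n/40\leq|\mathcal S|\leq\theta n/80+O(n/\log n)$, which fails for large~$n$. So~$G_{\C,y}(T)$ contains a transposition. By Theorem~\ref{th:alt} it equals~$\mathfrak S_r$.
\end{proof}

\begin{remark}
Beyond bounding~$m$, the hypothesis on series classes serves only to bound~$\|Z\|_1$ independently of~$n$. For an arbitrary matroid of fixed corank this norm can grow like a power of~$n$. This is why the proof does not extend to all such matroids.
\end{remark}

\section{Monodromy of balanced and of uniform matroids}\label{sec:fam}

We end with two classes in which the number of series classes is unrestricted.

\subsection{The case of balanced matroids}

We call~$M$ \emph{balanced} if every dependent set~$A\subsetneq E$ satisfies
\[
\rr(A)\geq2+\frac rm\big(|A|-\rr(A)\big).
\]
This holds, for instance, if every circuit has at least~$r-r/m+3$ elements.

\begin{theorem}\label{th:balanced}
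If~$M$ is connected and balanced and~$r>m^2$, then~$G_{\C,y}(T_M)$ contains a transposition. Hence Conjecture~\ref{conj} holds for every balanced matroid that satisfies the hypotheses of Theorem~\ref{th:alt}.
\end{theorem}

\begin{proof}
Give~$x$ weight~$1$ and~$y$ weight~$r/m\geq2$. In the sum defining~$T$, separate the independent sets, the set~$E$ and the other dependent sets. This gives
\[
T=x^r+mx^{r-1}+y^m+H(x,y),
\]
where all monomials of~$H\in\Z[x,y]$ have weight at most~$r-2$.

Since~$r\nmid m^2$, there is a prime~$p$ with~$|r|_p<|m|_p^2$. We work in~$\overline\Q_p$ and drop the subscript. Put~$\rho=|m/r|$, so that~$\rho>1/|m|\geq1$. At a point of the curve with~$\max(|x|,|y|)>1$, the terms~$x^r$ and~$y^m$ must have equal absolute value, so~$|y|=|x|^{r/m}$. At such a point
\[
T_x=rx^{r-1}+(r-1)mx^{r-2}+H_x,\qquad|H_x|\leq|x|^{r-3}.
\]
Thus~$|R(x)|=|mx^{r-2}|^m$ for~$1/|m|<|x|<\rho$, whereas~$|R(x)|=|rx^{r-1}|^m$ for~$|x|>\rho$. The exponent of~$|x|$ changes at~$\rho$, so~$R$ has a root of absolute value~$\rho$. Let~$(x_0,y_0)$ be a corresponding critical point.

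All roots of~$T(\cdot,y_0)$ have absolute value~$\rho$. For~$|x|=\rho$, the two leading terms of~$T_x(x,y_0)$ have absolute value~$|m|\rho^{r-2}$, and the others are smaller. So~$T_x(\cdot,y_0)$ has exactly one root of absolute value~$\rho$, counted with multiplicity. It follows that~$(x_0,y_0)$ is the only critical point over~$y_0$, and that~$T_{xx}(x_0,y_0)\neq0$. Finally~$yT_y=my^m+yH_y$ does not vanish at this point, because~$|m|\rho^r>\rho^{r-2}$. These properties are algebraic, so they persist under an embedding of~$\Q(x_0,y_0)$ in~$\C$, and we obtain a transposition.
\end{proof}

\subsection{The case of uniform matroids}

Here we remove the size condition from the result of~\cite{GJS}. We extend the argument given there for cycles, which is due to Elkies. A polynomial is \emph{Morse} if its derivative has simple roots, at which the polynomial takes distinct values. By a theorem of Hilbert~\cite[Th.~4.4.1]{Serre}, if~$f$ is Morse of degree~$d$ then~$f(X)-t$ has Galois group~$\mathfrak S_d$ over~$\C(t)$. The local monodromy at each of its~$d-1$ finite branch points is a transposition.

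\begin{theorem}\label{th:uniform}
Conjecture~\ref{conj} holds for the uniform matroid~$U_{r,n}$ whenever~$0<r<n$.
\end{theorem}

\begin{proof}
We may assume~$r\geq2$. For~$0<d<n$, put~$F_d(X)=\sum_{j=0}^d\binom n{d-j}X^j$. Then
\[
T=F_r(x-1)+F_m(y-1)-\binom nr.
\]
Comparing coefficients shows that
\[
X(X+1)F_d'=(dX-n+d)F_d+(n-d)\binom nd.
\]
So at a root~$X$ of~$F_d'$, the value~$F_d(X)$ is non-zero and determines~$X$. Differentiating the identity gives~$X(X+1)F_d''=dF_d\neq0$ at such a root. Hence~$F_d$ is Morse.

Let~$t=\binom nr-F_m(y-1)$, and let~$\Omega$ be the splitting field of~$F_r(X)-t$ over~$\C(t)$. Its Galois group is~$\mathfrak S_r$, so it suffices to show that~$\Omega\cap\C(y)=\C(t)$. The extension~$\C(y)/\C(t)$ has degree~$m$ and monodromy group~$\mathfrak S_m$, so it has no proper intermediate field. The only other possibility is therefore that~$m\geq2$ and~$\C(y)\subseteq\Omega$.

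In that case restriction gives a surjection~$\mathfrak S_r\to\mathfrak S_m$, whose kernel contains no transposition. The two covers of the $t$-line then have the same finite branch points, so~$m=r$. The surjection is thus an automorphism. It takes transpositions to transpositions, so it is inner. This means that~$\C(y)$ is the fixed field of a point stabilizer, and so contains a root of~$T$, contrary to~(T3).
\end{proof}

\end{document}
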